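\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\op}{\operatorname}
\newcommand{\Sym}{\op{Sym}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The Prym map on the Hodge bundle]{The Prym map on the Hodge bundle, and the slopes of $\calA_5$ and $\calA_7$}
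\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We cover the moduli space of principally polarized abelian fivefolds, in every characteristic, by rational curves of slope $54/7$, and we compute the Hodge bundle on them. It follows that in characteristic different from two a Siegel modular form of genus five, weight $(k_1,\dots,k_5)$ and vanishing order $b$ satisfies $54b\le k_1+k_2+k_3+k_4+3k_5$. This is asymptotically sharp for all weights in an explicit cone around the scalar ones. We also show that the slope of $\calA_5$ is $54/7$ in every characteristic, including two, and that over $\CC$ the slope of $\calA_7$ is greater than $6$.
\end{abstract}
\maketitle

\section{Introduction}
The moduli space $\calA_g$ of principally polarized abelian varieties (ppav) is unirational for $g\le5$, and by the work of Tai, Freitag and Mumford it is of general type for $g\ge7$, see \cite{Mu}. Wang \cite{Wa}, building on work of Dittmann, Salvati Manni and Scheithauer \cite{DSS}, has recently shown that $\calA_6$ has Kodaira dimension zero.

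A finer invariant is the slope. Let $\calA_g^{part}$ be the partial compactification of the moduli stack by degenerations of torus rank one, $D$ its boundary, $\EE$ the Hodge bundle, and $L=\det\EE$. The slope $s_g$ is the infimum of $a/b$ over the effective classes $aL-bD$ with $a,b>0$. By Hulek's appendix to \cite{GSM}, every toroidal compactification gives the same number.

Grushevsky and Salvati Manni \cite{GSM} used the Prym map to prove that over $\CC$
$$7+\frac{4198}{6269}\le s_5\le\frac{54}7.$$
The upper bound comes from the Andreotti--Mayer divisor $N_0'$, of class $108L-14D$ \cite{Mu}. With Farkas and Verra \cite{FGSMV} they then showed that $s_5=54/7$ and that $N_0'$ is rigid; for the moving slope see \cite{GIMS}. In genus six Farkas and Verra \cite{FV} proved $s_6\ge53/10$, and Wang \cite[Theorem 1.1]{Wa} proved $s_6=7$. In genus seven the slope is unknown, and the general bound of Bakker and Grushevsky \cite{BG} gives $s_7\ge4.33$. All these results concern scalar modular forms over $\CC$. For congruences modulo a prime there are the Sturm bounds of Richter and Westerholt-Raum \cite{RR}, where the role of the slope is played by $16(3/4)^g$, which is about $3.8$ in genus five.

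We extend the genus five theorem to vector-valued forms and to all characteristics. Let $0=\calE_0\subset\calE_1\subset\dots\subset\calE_5=\EE$ be the universal flag on the flag bundle of $\EE$ over $\calA_5^{part}$. A modular form of weight $\bk=(k_1\ge\dots\ge k_5)$ is a section of
$$\calL_\bk=\bigotimes_{i=1}^5(\calE_{6-i}/\calE_{5-i})^{k_i}.$$
Over $\CC$ this is a Siegel modular form with values in the representation of highest weight $\bk$; for example $\Sym^j\otimes\det^k$ has weight $(k+j,k,k,k,k)$. A form $\sum a(T)e^{2\pi i\op{tr}(T\tau)}$ vanishes to order at least $b$ along $D$ if and only if $T[v]:=v^tTv\ge b$ whenever $a(T)\ne0$ and $v\neq 0$ is integral.

{\em Throughout, $\kk$ is an algebraically closed field of characteristic $p\ge0$.}

\begin{thm}\label{thm:main}
Let $F\ne0$ be a modular form of genus five and weight $\bk$ over $\kk$, vanishing to order $b$ along $D$. Then
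\begin{align}
54b&\le k_1+k_2+k_3+k_4+3k_5&&\text{if }p\ne2,\label{odd}\\
54b&\le k_1+k_2+k_3+2k_4+2k_5&&\text{if }p=2.\label{two}
\end{align}
Conversely, suppose that $7(k_1+k_2+k_3+k_4)\le33k_5$. Then for some $n>0$ there is, in every characteristic, a nonzero form of weight $n\bk$ and vanishing order at least $n(k_1+k_2+k_3+k_4+3k_5)/54$.
\end{thm}

For $p\ne2$ this determines the maximal asymptotic vanishing order for all weights in a cone around the scalar ones. For $p=2$ it does so for the weights in that cone with $k_4=k_5$. Inequality \eqref{odd} is false for $p=2$, see remark \ref{rem:two}. We do not determine the optimal order outside this range. For scalar forms the two inequalities agree, and we obtain:

\begin{thm}\label{thm:slope}
In every characteristic the slope of $\calA_5$ is $54/7$, and exactly one prime divisor has this slope.
\end{thm}

The Taylor coefficients of a scalar form of higher genus are vector-valued forms of genus five. Applying \eqref{odd} to them gives:

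\begin{thm}\label{thm:seven}
Over $\CC$ we have
$$s_7\ge 6+\frac{25}{364}=6.0686\ldots$$
\end{thm}
This value uses Wang's theorem $s_6=7$. The inequality $s_7>6$ is proved without it.

We use the conic bundles over the quintic del Pezzo surface introduced by Farkas and Verra \cite{FV}, and the pullback formulas of \cite{GSM}. The proof in \cite{FGSMV} rests on a pencil sweeping out a divisor. Here we deform the equation $q$ of a conic bundle as $q+u\ell\ell'+u^2\ell^2$. The resulting curves cover all of $\calA_5$, and the Hodge bundle on them can be computed exactly.

\section{Conic bundles and the Prym map}
Let $o_1,o_2,o_3\in\PP^2$ be the coordinate points and $o_4=(1:1:1)$. Let $S$ be the blowup of these four points, with exceptional curves $E_i$ and line class $H$. Denote by $x$ the coordinates on this plane and by $y$ those on a second copy of it. Evaluating linear forms in $y$ at $o_i$ along $E_i$ defines a rank three bundle $M$ on $S$:
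$$0\to M\to\calO_S(H)\otimes\langle y_1,y_2,y_3\rangle\to\textstyle\bigoplus_i\calO_{E_i}\to0.$$
The space $V=H^0(M)$ consists of the bilinear forms in $(x,y)$ vanishing at the four points $(o_i,o_i)$. The space $W=H^0(\Sym^2M)$ consists of the forms of bidegree $(2,2)$ singular at these points. From the sequence above and its dual $0\to\calO(-H)^3\to M^\vee\to\bigoplus\calO_{E_i}(-1)\to0$ we get
\begin{equation}\label{coh}
\det M=\omega_S^{-1},\quad\dim V=5,\quad H^1(M)=0,\quad H^*(M^\vee)=0.
\end{equation}
We also get $h^0(M^\vee(H))=3$. So an endomorphism of $M$ is a constant matrix fixing the four points $o_i$, and hence is a scalar.

Let $Y$ be the $\PP^2$-bundle of rank one quotients of $M$. For $z\in Y$ let $r(z)\le5$ be the dimension of the space of 1-jets at $z$ of the sections in $W=H^0(\calO_Y(2))$.

\begin{lm}\label{lm:jets}
The bundle $M$ is globally generated, the map $\varphi:Y\to\PP^4$ given by $V$ is generically finite, and $\dim W=16$. Moreover $r\ge3$ everywhere, $r\ge4$ outside a set of dimension at most one, and $r=5$ outside a set of dimension at most two.
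\end{lm}
\begin{proof}
First consider a point $(x,y)$ with $x\notin\{o_1,\dots,o_4\}$. If $x\otimes y$ lay in the span of the $o_i\otimes o_i$, then $x=y$ would lie on all conics through the $o_i$, which is impossible. So $(x,y)$ is not a base point of $V$.

For $J\subset\{1,2,3,4\}$ let $V^J$ be the space of bilinear forms vanishing at $(o_j,o_j)$ for $j\in J$. Its 1-jets at $(x,y)$ span a space of dimension $5-|J|+\rho_J$, where $\rho_J$ is the dimension of the span of the images of the $o_j\otimes o_j$, $j\in J$, in $(\kk^3/x)\otimes(\kk^3/y)$. Three distinct points of $\PP^1\times\PP^1\subset\PP^3$ are collinear only if they lie on a ruling, and no three of the $o_j$ are collinear. So for $|J|=3$ we have $\rho_J=3$, unless $y$ is a vertex of the triangle $J$, or $x$ and $y$ lie on the same side of it. Some triple therefore has $\rho_J=3$, except when $x=y$ is one of the three diagonal points of the quadrangle. Thus the jets of $V$, and hence those of $W$, have rank at least four away from three points.

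For $J=\{1,2,3,4\}\setminus\{i\}$ we have $\det(x,y,o_i)V^J\subset W$. Hence $r=5$ unless $x=y$, or $y=o_j$, or $x,y$ lie on one line $\overline{o_jo_k}$. These loci are surfaces.

By symmetry it remains to consider the chart $x=(t:tv:1)$ along $t=0$. Here $M$ has basis $y_1,y_2,y_3'=ty_3$, and $V$ is spanned by the differences of
$$y_1,\quad y_2,\quad y_3',\quad vy_3',\quad ty_2,\quad tvy_1.$$
So $V$ generates $M$, and this gives $r\ge3$ everywhere. The jets of $V$ on the threefold $t=0$ have rank four where $y_3'\ne0$. The section $t(y_2-vy_1)$ adds one to the rank where $y_2\ne vy_1$. This proves the claims about $r$ and $\varphi$.

Finally, the $(2,2)$-forms singular at the first three points are spanned by $21$ monomials. They include the products of elements of $V^{\{1,2,3\}}$, so they have all 1-jets at $(o_4,o_4)$. Thus $\dim W=21-5$.
\end{proof}

In particular $\Sym^2V$ is a hyperplane in $W$. These objects are defined over $\ZZ$, and $V$ and $W$ commute with base change.

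An element $q\in W$ defines a conic bundle $X_q\subset Y$ over $S$. Its discriminant (the half-discriminant, if $p=2$) is a section of $\omega_S^{-2}$, with zero scheme $C_q$. We call $q$ {\em reduced} if all fibers of $X_q\to S$ are reduced conics. Squares have codimension three among ternary quadratic forms, so a general $q$ is reduced. A reduced $q$ can be written \'etale locally on $S$ as
\begin{equation}\label{local}
q=y_1y_2+fy_0^2,\qquad C_q=\{f=0\}.
\end{equation}
In this case $X_q$ is smooth if and only if $C_q$ is a smooth curve. The lines in the fibers form an \'etale double cover $\tilde C_q\to C_q$. The singular points of the fibers define a line bundle quotient $\calF=M/(y_1,y_2,fy_0)$ on $C_q$. The same applies to any rank three bundle in place of $M$.

\begin{lm}\label{lm:ker}
If $q$ is reduced and $C_q\ne S$, then the kernel of $W\to H^0(C_q,\calF^2)$ is spanned by $q$. In particular $V\to H^0(C_q,\calF)$ is injective.
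\end{lm}
\begin{proof}
Let $\calK$ be the kernel of $\Sym^2M\to\calF^2$, and let endomorphisms of $M$ act as derivations. There is an exact sequence
$$0\to\calO\oplus\Lambda^2M^\vee\to\mathcal End(M)\oplus\calO\to\calK\to0.$$
The second map is $(A,c)\mapsto Aq-cq$, which is onto by \eqref{local}. The first sends $1$ to $(\op{id},2)$, and $v\wedge w$ to $((\partial_vq)\partial_w-(\partial_wq)\partial_v,0)$. The endomorphisms
$$\op{id},\quad y_2\partial_2-y_1\partial_1,\quad y_2\partial_0-2fy_0\partial_1,\quad y_1\partial_0-2fy_0\partial_2$$
are independent at every point. So the first map has as image a subbundle of rank four, which must be the whole kernel. Since $\Lambda^2M^\vee=M\otimes\omega_S$ has no cohomology by \eqref{coh}, and $M$ has only scalar endomorphisms, $h^0(\calK)=1$. If $0\neq\ell\in V$ mapped to zero, then $H^0(\calK)$ would contain the five-dimensional space $\ell V$.
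\end{proof}

We call $q$ {\em good} if $X_q$ is a smooth threefold, or if $q$ is reduced and $C_q$ is a curve whose only singularity is one node.

\begin{prop}\label{prop:good}
The map $[q]\mapsto C_q$ from $\PP(W)$ to $|-2K_S|$ is \'etale wherever $q$ is reduced and $C_q\ne S$. The elements of $W$ that are not good form a subset of codimension at least two.
\end{prop}
\begin{proof}
By \eqref{local} the differential of the map is the restriction $W/\kk q\to H^0(\calF^2)$. It is injective by lemma \ref{lm:ker}, and both projective spaces have dimension $15$.

Consider the pairs $(z,q)$ such that $q$ has zero 1-jet at $z$. By lemma \ref{lm:jets}, those with $r(z)=5$ form an irreducible variety of dimension $15$, and the others form a set of dimension at most $14$. We claim that the first variety contains a pair with $q$ reduced. Take $z$ general, and let $V_z\subset V$ be the sections vanishing at $z$. They generate $M$ away from the finitely many points of $S$ below $\varphi^{-1}\varphi(z)$, and at those points they span a plane. So a general $q\in\Sym^2V_z$ is reduced, as claimed. Hence the nonreduced $q$ that are not good have codimension at least two.

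If $q$ is reduced and $C_q=S$, then $X_q$ is singular along a surface, so such $q$ form a set of dimension at most $13$. For the remaining reduced $q$ we use the first assertion. The second Veronese embedding of a smooth variety admits Lefschetz pencils in every characteristic \cite[Th\'eor\`eme 2.5]{Ka}. So the curves in $|-2K_S|$ that are neither smooth nor one-nodal have codimension at least two.
\end{proof}

We next describe the Prym varieties, first in characteristic zero. If $X_q$ is smooth, then $C_q$ is nodal, its nodes are the points below the double lines, and the curve of lines is an admissible double cover branched at the nodes. Its Prym variety is a ppav. For these facts see \cite{Be1} and \cite[Chapitre I]{Be2}; the analysis of the conic bundle is local on the base surface. A nodal curve in $|-2K_S|$ has genus six and very ample dualizing sheaf, so it is stable and has no separating node.

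Let $B$ be a smooth variety and $\pi:S\times B\to B$ the projection. Let $N$ be a rank three bundle on $S\times B$ with $\det N=\omega_S^{-1}\otimes\pi^*\mathcal H$. Suppose that $q\in H^0(\Sym^2N)$ is good on every fiber of $\pi$ and reduced on the general fiber. Let $\tilde\calC\to\calC$ be the family of double covers, and put $\calF=\op{coker}(q:N^\vee\to N)$. This agrees with the earlier $\calF$ where $q$ is reduced.

Away from the double lines, $\tilde\calC$ is obtained by taking the square root of the discriminant of $q$ on $N^\vee|_\calC/\calF^\vee$. So there the anti-invariant part of $\calO_{\tilde\calC}$ is $\eta=\calF\otimes\det N^{-1}$. Both sheaves are Cohen--Macaulay, so this holds on all of $\calC$. As $q$ is symmetric, $\mathcal Ext^1(\calF,\calO_{S\times B})=\calF$. The anti-invariant part of $\omega_{\tilde\calC/B}$ is thus $\mathcal Ext^1(\eta,\omega_S)=\calF\otimes\pi^*\mathcal H$, and
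\begin{equation}\label{hodge}
\EE=\pi_*\calF\otimes\mathcal H.
\end{equation}
On a fiber where $N=M$ we have $H^0(\calF)=V$ by \eqref{coh}. This has dimension five rather than six, so the double cover is connected. Moreover no Wirtinger covers occur: for such a cover all sections of $\omega_C\otimes\eta$ vanish at the node, whereas our sheaves $\calF$ are quotients of globally generated bundles.

Now let $R=\kk$ if $p=0$, and let $R$ be the ring of Witt vectors of $\kk$ otherwise. Let $K$ be the fraction field of $R$. Over the open set of good reduced forms in the affine space $W_R$ we have a family of \'etale double covers, which are connected by specialization. The norm map $J\tilde C\to JC$ is smooth, even if $p=2$, because its differential is induced by the surjective trace $\calO_{\tilde C}\to\calO_C$. So the identity component $P$ of its kernel is a semiabelian scheme, of torus rank at most one. It is principally polarized at the generic point, and by \cite[I.2.7 and IV.5.7]{FC} it defines a morphism to $\calA_5^{part}$. Let $U\subset W_R$ be the open set where $q$ is reduced and $C_q$ is a smooth curve.

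\begin{prop}\label{prop:prym}
After multiplication by a constant, the isomorphism $\EE\cong V\otimes\calO$ given by \eqref{hodge} on $U_K$ extends to an isomorphism on $U$. The Prym map $U_\kk\to\calA_{5,\kk}$ is dominant.
\end{prop}
\begin{proof}
Let $\sigma$ be the covering involution, and let $j:J\tilde C\to P$ be induced by $1-\sigma$. On each geometric fiber the image of $j^*:\EE\to H^0(\omega_{\tilde C})$ contains $(1-\sigma)H^0(\omega_{\tilde C})$, which has dimension $11-6=5$. So $j^*$ identifies $\EE$ with a subbundle. This must be $\pi_*(\omega_{\calC/U}\otimes\eta)$, where $\eta$ is the kernel of the trace.

The scheme $\calC$ is smooth over $R$ with irreducible special fiber. Hence the isomorphism $\calF\cong\omega_{\calC/U}\otimes\eta$ extends from $K$ to $R$ after multiplication by a constant. The resulting map $V\otimes\calO\to\EE$ is injective on all fibers by lemma \ref{lm:ker}, so it is an isomorphism.

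Over $K$ the codifferential of the Prym map is the multiplication $\Sym^2\EE\to\pi_*\omega_{\calC/U}^2$, followed by the dual of the Kodaira--Spencer map of $\calC$ \cite{Be2}. There is no further factor of two. Indeed, the trace doubles an invariant quadratic differential on $\tilde C$, and $j^*$ doubles the symplectic form on $H^1$, and these factors cancel. By flatness the same description holds over $\kk$.

Take $q\in U_\kk$ outside $\Sym^2V$, and put $C=C_q$. The multiplication is injective by lemma \ref{lm:ker}. By proposition \ref{prop:good} it remains to see that the map $H^0(\calO_C(C))\to H^1(T_C)$ of $15$-dimensional spaces is injective. Four points in general position form a projective frame, so $H^0(T_S)=H^1(T_S)=0$. By Serre duality $H^1(T_S(-C))=H^1(T_S)^\vee=0$. Thus $H^0(T_S|_C)=0$, as required.
\end{proof}

\section{The pullback of the Hodge bundle: a covering family}
For $q\in W$ and $\ell,\ell'\in V$ we consider the family
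$$q_u=q+u\ell\ell'+u^2\ell^2.$$
We take $\ell$ general, so that it vanishes nowhere as a section of $M$. To extend the family to $u=\infty$, put $S_\infty=S\times\{\infty\}$ and define a vector bundle on $S\times\PP^1$ by
$$N=M+\calO(S_\infty)\,\ell\ \subset\ M(S_\infty).$$
It is generated by $V$ and $\zeta=u\ell$, and $q_u=q+\zeta\ell'+\zeta^2$ is a section of $\Sym^2N$. We have $\det N=\omega_S^{-1}\otimes\pi^*\calO(1)$ and $N|_{S_\infty}=\calO\zeta\oplus M/\calO\ell$.

{\em If $p\ne2$ we take $\ell'=0$ and $(q,\ell)$ general. If $p=2$ we take $(q,\ell,\ell')$ general.}

\begin{lm}\label{lm:family}
The form $q_u$ is good for every $u\in\PP^1_\kk$. For $u=0,\infty$ it is reduced, with smooth discriminant curve.
\end{lm}
\begin{proof}
A general translate of a curve in $W$ avoids a given subset of codimension two. So for finite $u$ the claims follow from proposition \ref{prop:good}.

For $u=\infty$ we may assume that $\ell'$ is general, since for $p\ne2$ completing the square replaces $(q,\ell')$ by $(q-\ell'^2/4,0)$. Squares have codimension three among the ternary forms that are monic in $\zeta$, so $q_\infty$ is reduced.

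The divisor $Y_\ell=\{\ell=0\}\subset Y$ is a $\PP^1$-bundle over $S$, and it meets the exceptional sets of lemma \ref{lm:jets} properly. Our threefold is given by $\zeta^2+\zeta\ell'(z)+q(z)=0$ in the total space of $\calO(1)$ over $Y_\ell$. A singularity at a given point $(z,\zeta)$ imposes the condition $\ell'(z)=-2\zeta$ on $\ell'$, and then prescribes the 1-jet of $q|_{Y_\ell}$ at $z$. These are at least $r(z)$ independent conditions on $(\ell',q)$. The points $(z,\zeta)$ with $r(z)=5,4,3$ form sets of dimension at most $4,2,1$ respectively. So the general threefold is smooth.
\end{proof}

\begin{prop}\label{prop:curve}
The family $q_u$ defines a morphism $f:\PP^1_\kk\to\calA_5^{part}$ with $\deg f^*D=54$ and
$$f^*\EE=\begin{cases}\calO(3)\oplus\calO(1)^4&\text{if }p\ne2,\\ \calO(2)\oplus\calO(2)\oplus\calO(1)^3&\text{if }p=2.\end{cases}$$
At $u=0$ the first summand is spanned by $\ell\in V$, and if $p=2$ the second is spanned by $\ell'$. The other summands can be chosen to correspond to any completion to a basis of $V$.
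\end{prop}
\begin{proof}
Lift $q,\ell,\ell'$ to $R$, keeping $\ell'=0$ if $p\neq2$. Being good is an open condition, so all members of the family over $\PP^1_R$ are good. The constructions of the previous section define $f$ on $\PP^1_K$, and on the locus where $q_u$ is reduced.

If $p>0$, this omits finitely many points of the special fiber. Near them the threefolds are smooth, so the Prym varieties form an abelian scheme on a punctured neighborhood. We now use the purity theorem of Vasiu and Zink \cite{VZ}, which includes $p=2$: on a smooth $R$-scheme, an abelian scheme over an open set containing the generic fiber and the generic points of the special fiber extends to the whole scheme. The polarization extends by \cite[I.2.7]{FC}. So $f$ is defined on $\PP^1_R$.

We first compute over $K$. The sheaves $N/M$ and $M^\vee/N^\vee$ are both isomorphic to $\calO_{S_\infty}$. By \eqref{coh} it follows that
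$$\pi_*N=V\otimes\calO+\calO(\infty)\ell,\qquad R^1\pi_*N=\pi_*N^\vee=0,$$
and that $R^1\pi_*N^\vee$ has length one and is supported at $\infty$. So $\pi_*N$ has colength one in $\pi_*\calF$. On $S_\infty$ the section $2\zeta+\ell'=\partial q_\infty/\partial\zeta$ is zero in $\calF$. Hence near $\infty$ the element $u(2\zeta+\ell')$ is a section of $\pi_*\calF$, and it does not lie in $\pi_*N$. By \eqref{hodge}, $f^*\EE$ is therefore the extension of $V\otimes\calO_{\mathbb A^1}$ that is generated at $\infty$ by
\begin{equation}\label{lattice}
uV,\qquad u^2\ell,\qquad u^2(2u\ell+\ell').
\end{equation}
In particular $\deg f^*L=7$.

The same generators define a sheaf on $\PP^1_R$, and this sheaf is locally free. If $p\ne2$, a basis at $\infty$ is $u^3\ell,uv_2,\dots,uv_5$. If $p=2$, a basis is $u^2\ell,u^2(2u\ell+\ell'),uv_3,uv_4,uv_5$. Here the $v_i$ complete $\ell$, respectively $\ell,\ell'$, to a basis of $V$. By proposition \ref{prop:prym} this sheaf agrees with $f^*\EE$ in codimension one, hence everywhere. Restricting to $\kk$ gives the stated splitting.

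The degree of $f^*D$ can be computed over $K$, where we have a curve in the moduli space $\overline{\calR_6}$ of Prym curves. It meets no boundary divisors other than $\delta_0'$ and $\delta_0^{ram}$. On it we therefore have, by \cite{GSM},
$$\delta_0=\delta_0'+2\delta_0^{ram},\qquad f^*L=\lambda_1-\tfrac14\delta_0^{ram},\qquad f^*D=\delta_0'.$$
Let $h$ be the class of a fiber of $\pi$. The surface $\calC$ has class $-2K_S+2h$, and its relative dualizing sheaf is the restriction of $-K_S+2h$. So $\lambda_1=2h^0(-K_S)=12$, and
$$\delta_0=12\lambda_1-(-K_S+2h)^2(-2K_S+2h)=144-50=94.$$
From $\deg f^*L=7$ we get $\delta_0^{ram}=20$. Thus $\deg f^*D=94-40=54$.
\end{proof}

\section{Bounds on the vanishing order in genus five}
\begin{proof}[Proof of \eqref{odd} and \eqref{two}]
By proposition \ref{prop:prym}, a general point of the flag bundle is given by a general $q\in W$ and a general flag $V_1\subset\dots\subset V_5=V$. We may assume that $F$ does not vanish there. Choose a general $\ell\in V_1$, and if $p=2$ a general $\ell'\in V_2$.

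By proposition \ref{prop:curve} the flag extends to a flag of subbundles of $f^*\EE$. Its graded pieces, starting from $\calE_1$, have degrees $3,1,1,1,1$ if $p\ne2$, and $2,2,1,1,1$ if $p=2$. This flag lifts $f$ to the flag bundle. The pullback of $\calL_\bk(-bD)$ has a nonzero section, so its degree is nonnegative. This is the required inequality.
\end{proof}

\begin{rem}\label{rem:two}
In characteristic $p$ the Verschiebung gives a generically bijective map $\EE\to\EE^{(p)}$. The composition $\calE_1\to(\EE/\calE_4)^p$ is a nonzero form of weight $(p,0,0,0,-1)$, a well-known partial Hasse invariant. For $p=2$ it violates \eqref{odd} and gives equality in \eqref{two}.
\end{rem}

For the existence statements it suffices to work over $\CC$. Indeed, if $\calL_\bk(-bD)$ has a nonzero section over $\CC$, then it has one over $\QQ$ by flat base change. A suitable multiple of that section is integral and nonzero modulo $p$.

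\begin{proof}[Proof of theorem \ref{thm:slope}]
The rational Picard group of $\calA_5^{part}$ is spanned by $L$ and $D$ in every characteristic. To see this, take a smooth projective toroidal compactification with level prime to $p$ \cite{FC}. By smooth proper base change, its \'etale cohomology is the same as over $\CC$. So $H^1$ vanishes, and the invariant part of $H^2$ is spanned by $L$ and boundary classes. The vanishing of $H^1$ implies that the rational Picard group injects into $H^2$, which proves the claim.

By \eqref{odd} and \eqref{two}, every effective class $aL-bD$ has $7a\ge54b$. The class $108L-14D$ of $N_0'$ is effective over $\CC$, hence over $\kk$. So the slope is $54/7$, and every component of a divisor in this class has slope $54/7$.

For uniqueness it suffices to show that two nonzero sections of $aL-bD$ with $7a=54b$ are proportional. This bundle has degree zero on the curves of proposition \ref{prop:curve}, so the ratio of the sections is constant along them. As a rational function on $W$, the ratio is thus invariant under translation by all $\ell^2$ if $p\neq2$, and by all $\ell(\ell'+\ell)$ if $p=2$. In both cases these elements generate the hyperplane $\Sym^2V$. The ratio is also invariant under scaling of $q$, so it is constant.
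\end{proof}

By the $q$-expansion principle, theorem \ref{thm:slope} gives a congruence criterion with the optimal constant. If a scalar form of genus five and weight $k$ has integral Fourier coefficients, and a prime divides $a(T)$ for all $T$ of minimum at most $7k/54$, then it divides all $a(T)$.

\smallskip
From now on $\kk=\CC$. We produce vector-valued forms by Taylor expansion, as in the work of Cl\'ery and van der Geer \cite{CG}. Let $F$ be a scalar cusp form of genus $5+r$, weight $k$ and vanishing order $b$. Let $\phi(\tau,z)$ be a nonzero Fourier--Jacobi coefficient of $F$ whose index is an $r\times r$ matrix, so that $\tau$ has genus five and $z\in\CC^5\otimes\CC^r$. Let $\nu$ be the order of $\phi$ along $z=0$.

The term of degree $\nu$ in $z$ is a modular form of genus five with values in $\det^k\otimes\Sym^\nu(\CC^5\otimes\CC^r)$. It vanishes to order at least $b$, since its Fourier indices are diagonal blocks of those of $F$. By Cauchy's formula its components have weights $(k,\dots,k)+\lambda$, where $\lambda$ is a partition of $\nu$ with at most $r$ parts. Thus \eqref{odd} gives:

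\begin{cor}\label{cor:taylor}
If $r\le4$, then $7k+\nu\ge54b$.
\end{cor}

\begin{proof}[Proof of the existence statement in theorem \ref{thm:main}]
By \cite[Theorem 4.2 and Section 5]{DSS} there is a form $\chi$ of genus six, weight $14$ and vanishing order two whose Fourier coefficient at the lattice $E_6(2)$ is nonzero. Let $T_0$ be the Gram matrix of the root lattice $D_5\subset E_6$. Then the Fourier--Jacobi coefficient $\psi$ of $\chi$ of index $T_0$ is nonzero. With $\Delta$ the elliptic cusp form of weight $12$, the quotient $\psi/\Delta^2$ is a Weyl invariant weak Jacobi form for $D_5$, of weight $-10$ and index two.

By Wirthm\"uller's theorem \cite{Wi}, the ring of Weyl invariant weak Jacobi forms for $D_5$ is generated over the elliptic modular forms by elements of weight and index
$$(0,1),\ (-2,1),\ (-4,1),\ (-5,1),\ (-6,2),\ (-8,2).$$
In orthonormal coordinates the generator of weight $-5$ is $\prod_{i=1}^5(\vartheta(z_i)/\vartheta'(0))$, where $\vartheta$ is the odd Jacobi theta function. So $\psi/\Delta^2$ is a multiple of its square, and starts with $(z_1\cdots z_5)^2$.

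It follows that the Fourier--Jacobi coefficient of $\chi$ of scalar index two has $\nu\le10$. By corollary \ref{cor:taylor} we have $\nu=10$. Its leading term $\Phi$, which is also studied in \cite{Wa}, is a form with values in $\Sym^{10}\otimes\det^{14}$, of vanishing order at least two. The Fourier coefficient of $\Phi$ at $T_0$ is a nonzero multiple of $(z_1\cdots z_5)^2$.

Fix $1\le j\le4$. On a general $j$-dimensional subspace of $\CC^5$, any $j$ of the forms $z_i$ are independent. By Hadamard's inequality the $\op{SL}_j$-orbit of the restriction of $(z_1\cdots z_5)^2$ is then bounded away from zero. So some homogeneous invariant $I_j$, of degree $n_j>0$, does not vanish on it. Applying $I_j$ to the image of $\Phi$ in $\Sym^{10}(\EE/\calE_{5-j})\otimes L^{14}$ gives a form $\Phi_j$ of vanishing order at least $2n_j$ and weight
$$14n_j\,(1,1,1,1,1)+\frac{10n_j}j\,(\underbrace{1,\dots,1}_j,0,\dots,0).$$
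A quadratic form on $D_5$ is determined by its values on the roots. So the only way to write $n_jT_0$ as a sum of $n_j$ forms of minimum at least two is $T_0+\dots+T_0$. Hence the Fourier coefficient of $\Phi_j$ at $n_jT_0$ is nonzero.

Given $\bk$, put $\mu=k_1+\dots+k_4-4k_5=\sum_j j(k_j-k_{j+1})$. The hypothesis says that $k_5\ge7\mu/5$. Take the product of the $\Phi_j$ with exponents $nj(k_j-k_{j+1})/(10n_j)$ and of the equation of $N_0'$ with exponent $n(k_5-7\mu/5)/108$, where $n$ clears the denominators. It has weight $n\bk$ and vanishing order at least
$$n\left(\frac\mu5+\frac7{54}\Bigl(k_5-\frac{7\mu}5\Bigr)\right)=\frac{n(\mu+7k_5)}{54}.\qedhere$$
\end{proof}

\section{Bounds on the slope of $\calA_7$}
To use corollary \ref{cor:taylor} we need upper bounds for $\nu$. For general $\tau$, the function $\phi(\tau,\cdot)$ is a theta function on $A_\tau^r$ of multiplicity $\nu$ at the origin. The existence of a nonzero theta function of given index and multiplicity at least $\nu$ is a closed condition on $\tau$. So we may specialize $A_\tau$ to a product $B_2\times B_3$ of very general ppav of dimensions two and three. There the space of theta functions is a tensor product, and the largest multiplicity is the sum of the largest multiplicities on the two factors.

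For a ppav $(B,\Theta)$ put $Z(B)=\{(z_1,z_2,z_3)\in B^3\mid z_1+z_2+z_3=0\}$ and $\Xi=\sum z_i^*\Theta$. The symmetric group $S_3$ permutes the $z_i$. Part (a) of the next lemma is known from the study of Seshadri constants, see \cite{St,BS}.

\begin{lm}\label{lm:mult}
(a) An effective divisor of numerical class $e\Theta$ has multiplicity at the origin at most $3e/2$ on $B_2$, and at most $2e$ on $B_3$.

(b) An $S_3$-invariant effective divisor of numerical class $e\Xi$ has multiplicity at the origin at most $9e/2$ on $Z(B_2)$, and at most $261e/40$ on $Z(B_3)$.
\end{lm}
\begin{proof}
Write $B=B_n=JC$ for $n=2,3$. A general $g^1_3$ on $C$ has $2n+4$ simple branch points. Its ordered fibers form an irreducible curve $\Gamma\subset C^3$, which we map to $Z(B)$ by
$$(x_1,x_2,x_3)\mapsto(x_2-x_3,\ x_3-x_1,\ x_1-x_2).$$
Each $z_i$ vanishes at $2n+4$ points of $\Gamma$. The difference map pulls $\Theta$ back to the diagonal of $C^2$ plus $n-1$ fibers of each projection. So $z_i^*\Theta$ has degree $(2n+4)+4(n-1)=6n$ on $\Gamma$.

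For $n=2$ the curves $z_1(\Gamma)$ cover a dense subset of $B$, which gives the bound $12e/8$. For $n=3$ they sweep out the divisor $G=C-C$. So
\begin{equation}\label{ninefifths}
\text{a divisor of class $e\Theta$ not containing $G$ has multiplicity at most $9e/5$.}
\end{equation}
The divisor $G$ has class $2\Theta$, and its tangent cone at the origin is the cone over the plane quartic $C$. This proves (a).

For (b), let $\theta(z_1,z_2)$ be a theta function defining the divisor, and let $d$ be its common order along the three subvarieties $z_i=0$. Let $\theta_d$ be the part of degree $d$ in $z_1$. For a general vector $a\in\CC^n$, the function $\theta_d(a,\cdot)$ defines a divisor $E$ of class $2e\Theta$ on $B$. Let $m$ be the multiplicity of $E$ at the origin. The multiplicity to be bounded is at most $d+m$.

Let $n=2$, and let $\Sigma\subset Z(B)$ be the image of $C^3$. It is a prime divisor, $S_3$-invariant because $C$ is hyperelliptic, and $C^3\to\Sigma$ is birational. Its class is a multiple of $\Xi$ by invariance. It meets a general fiber of $z_3$ in two translates of $C$, so its class is $\Xi$. The scheme-theoretic preimage of the origin in $C^3$ is the small diagonal, with normal bundle $T_C^{\oplus2}$. By birational invariance of Segre classes, $\Sigma$ has multiplicity $4<9/2$ at the origin. We may therefore assume that our divisor does not contain $\Sigma$. The curves $\Gamma$ sweep out $\Sigma$, and intersecting with them gives $36e\ge24d$. Since $m\le3e$ by (a), we get $d+m\le9e/2$.

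Let $n=3$. The divisor $\sum z_i^*G$ has class $2\Xi$ and multiplicity $12$, which is within the bound. So we may assume that our divisor contains no $z_i^*G$. Pull it back to $B$ by $z\mapsto(-2z,z+c,z-c)$, with $c\in B$ general. The result has class $6e\Theta$, has multiplicity at least $d$ at the $64$ two-torsion points, and contains no component of $[2]^{-1}G$. Its pushforward under $[2]$ has class $96e\Theta$ and multiplicity at least $64d$ at the origin. Thus \eqref{ninefifths} gives
\begin{equation}\label{d}
d\le27e/10.
\end{equation}

Next write $E=jG+E'$ with $G\not\subset E'$, and let $m'=m-4j$ be the multiplicity of $E'$. By \eqref{ninefifths} we have $m'\le\frac95(2e-2j)$, that is, $m'\le36e-9m$.

We claim that $m'\ge2d-m$. In the homogeneous part of degree $d+m$ of $\theta$ substitute
$$z_1=s(a+\varepsilon sw),\qquad z_2=t(a-\varepsilon tw),$$
where $w\in\CC^3$ is arbitrary. Then $z_1+z_2$ is divisible by $s+t$, so the result is divisible by $(st(s+t))^d$. The coefficient of $\varepsilon^i$ has degree $d+m+i$ in $(s,t)$, so it vanishes for $i<2d-m$. Now take the coefficient of $s^d$ at $t=1$. This shows that the leading form of $\theta_d(a,\cdot)$ vanishes to order at least $2d-m$ at $a$. That form is the $j$-th power of the quartic, which does not vanish at $a$, times a form of degree $m'$. The claim follows.

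Hence $d+4m\le18e$. With \eqref{d} we get $d+m\le9e/2+3d/4\le261e/40$.
\end{proof}

Applying part (a) and corollary \ref{cor:taylor} to the first Fourier--Jacobi coefficient of a form of genus six, which has class $2b\Theta$, gives $7k+7b\ge54b$. So, independently of \cite{Wa},
\begin{equation}\label{six}
s_6\ge47/7.
\end{equation}

In genus seven we need a Fourier--Jacobi coefficient with a small $2\times2$ index. We find one by restricting to torsion points, as in \cite{RR}, and averaging over these points.

\begin{lm}\label{lm:index}
Let $F\ne0$ be a scalar form of genus seven, weight $k$ and vanishing order $b>0$. Then there is a matrix $T$ with $a(T)\ne0$ and
$$T[e_1]+T[e_2]+T[e_1+e_2]\le\frac{4k}{s_6}-\frac b3.$$
\end{lm}
\begin{proof}
Consider the matrices $T$ with $a(T)\ne0$ and $T[e_1]=b$. They make up the first Fourier--Jacobi coefficient $\phi(\tau,z)\ne0$, where now $\tau$ has genus six. Let $c$ be the minimum of $T[e_2]+T[e_1+e_2]$ over them. For such $T$ and $0\le t\le1/2$ we have
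$$\begin{aligned}
T[te_1+e_2]&=(1-t)T[e_2]+tT[e_1+e_2]-bt(1-t)\\
&\ge(1-2t)b+tc-bt(1-t)=:h(t).
\end{aligned}$$
For $1/2\le t\le1$ the same bound holds with $h(t):=h(1-t)$.

For a prime $l$ consider the functions $e^{2\pi ib\,\tau[x]}\phi(\tau,\tau x+y)$, where $(x,y)$ runs over the nonzero points of $(\frac1l\ZZ\cap[0,1))^{12}$. The group $\op{Sp}(12,\ZZ)$, acting in weight $k$, permutes them transitively up to roots of unity. Torsion points become dense, so for large $l$ none of these functions is zero. A power of their product is then a nonzero modular form of genus six.

The exponent of $e^{2\pi i\tau_{11}}$ in a term of the factor $(x,y)$ is $T[x_1e_1+e_2]\ge h(x_1)$. Letting $l\to\infty$, we get
$$\frac k{s_6}\ge\int_0^1h(t)\,dt=\frac b3+\frac c4.$$
This is the stated bound for $b+c$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:seven}]
Take $F$ and $T$ as in lemma \ref{lm:index}, and put $t=T[e_1]+T[e_2]+T[e_1+e_2]$. Let $\phi$ be the Fourier--Jacobi coefficient whose index is the upper left $2\times2$ block of $T$.

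Identify $\ZZ^2$ with the root lattice $A_2$, with roots $\pm e_1,\pm e_2,\pm(e_1+e_2)$, so that $B^2=Z(B)$. The product of the six $S_3$-conjugates of a theta function of this index has class $2t\Xi$. By lemma \ref{lm:mult}(b),
$$\nu\le\frac t3\left(\frac92+\frac{261}{40}\right)=\frac{147}{40}\,t.$$
Corollary \ref{cor:taylor} and lemma \ref{lm:index} now give
$$\left(7+\frac{147}{10s_6}\right)k\ge\left(54+\frac{49}{40}\right)b.$$
With \eqref{six} this yields $s_7\ge103823/17276>6$. With $s_6=7$ it yields $s_7\ge2209/364=6+25/364$.
\end{proof}

\begin{thebibliography}{FGSMV}
\bibitem[BG]{BG} B.~Bakker, S.~Grushevsky, \emph{The asymptotic slopes of $\overline{\mathcal M}_g$ and $\overline{\calA}_g$}, arXiv:2612.02343.
\bibitem[BS]{BS} T.~Bauer, T.~Szemberg, \emph{Local positivity of principally polarized abelian threefolds}, J. Reine Angew. Math. 531 (2001).
\bibitem[Be1]{Be1} A.~Beauville, \emph{Prym varieties and the Schottky problem}, Invent. Math. 41 (1977).
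\bibitem[Be2]{Be2} A.~Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ec. Norm. Sup\'er. 10 (1977).
\bibitem[CG]{CG} F.~Cl\'ery, G.~van der Geer, \emph{Constructing vector-valued Siegel modular forms from scalar-valued Siegel modular forms}, Pure Appl. Math. Q. 11 (2015).
\bibitem[DSS]{DSS} M.~Dittmann, R.~Salvati Manni, N.~Scheithauer, \emph{Harmonic theta series and the Kodaira dimension of $\calA_6$}, Algebra Number Theory 15 (2021).
\bibitem[FC]{FC} G.~Faltings, C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem[FGSMV]{FGSMV} G.~Farkas, S.~Grushevsky, R.~Salvati Manni, A.~Verra, \emph{Singularities of theta divisors and the geometry of $\calA_5$}, J. Eur. Math. Soc. 16 (2014); corrected version arXiv:1112.6285.
\bibitem[FV]{FV} G.~Farkas, A.~Verra, \emph{The universal abelian variety over $\calA_5$}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).
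\bibitem[GIMS]{GIMS} S.~Grushevsky, T.~Ibukiyama, G.~Mondello, R.~Salvati Manni, \emph{Differentiating Siegel modular forms and the moving slope of $\calA_g$}, arXiv:2207.04139.
\bibitem[GSM]{GSM} S.~Grushevsky, R.~Salvati Manni, \emph{The Prym map on divisors, and the slope of $\calA_5$}, with an appendix by K.~Hulek, arXiv:1107.3094.
\bibitem[Ka]{Ka} N.~Katz, \emph{Pinceaux de Lefschetz: th\'eor\`eme d'existence}, SGA 7 II, Expos\'e XVII, Lecture Notes in Math. 340, 1973.
\bibitem[Mu]{Mu} D.~Mumford, \emph{On the Kodaira dimension of the Siegel modular variety}, Lecture Notes in Math. 997, 1983.
\bibitem[RR]{RR} O.~Richter, M.~Westerholt-Raum, \emph{Sturm bounds for Siegel modular forms}, arXiv:1501.07733.
\bibitem[St]{St} A.~Steffens, \emph{Remarks on Seshadri constants}, Math. Z. 227 (1998).
\bibitem[VZ]{VZ} A.~Vasiu, T.~Zink, \emph{Purity results for $p$-divisible groups and abelian schemes over regular bases of mixed characteristic}, Doc. Math. 15 (2010).
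\bibitem[Wa]{Wa} H.~Wang, \emph{The Kodaira dimension and minimal models of $\calA_6$}, arXiv:2610.40136.
\bibitem[Wi]{Wi} K.~Wirthm\"uller, \emph{Root systems and Jacobi forms}, Compositio Math. 82 (1992).
\end{thebibliography}

\end{document}
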